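\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A SHORT PROOF OF RETURN TO EQUILIBRIUM]{A SHORT PROOF OF EXPONENTIAL
RETURN TO EQUILIBRIUM FOR HYPOELLIPTIC QUADRATIC SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ottobre, Pavliotis and Pravda-Starov showed that an accretive quadratic operator
with zero singular space has a simple lowest eigenvalue, a Gaussian ground state
and an explicit spectral gap, and that its semigroup returns to equilibrium at
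every rate below this gap. We prove these results using linear algebra, one
Gaussian integral and the injectivity of the Fourier transformation. The proof
needs no FBI transform, no subelliptic estimate and no prior knowledge of the
spectrum. It also gives the exact order of decay.
\end{abstract}

\keywords{Quadratic operators, singular space, return to equilibrium, spectral
gap, Gaussian kernels}
\subjclass[2020]{Primary: 35H10, 47D06; Secondary: 35P05, 35Q84}

\maketitle

\section{Introduction}

Many equations of kinetic theory dissipate in only some of their variables, and
yet their solutions converge exponentially fast to equilibrium. This phenomenon
has been analyzed through hypoelliptic estimates \cite{HN,HSS} and through
hypocoercivity \cite{Vil}. The basic model is the Kramers-Fokker-Planck operator
with a quadratic potential,
\begin{equation}\label{kfp}
-\partial_v^2+\frac{v^2}{4}+v\partial_x-\kappa x\partial_v,
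\quad (x,v)\in\rr^2,\ \kappa\in\rr\setminus\{0\}.
\end{equation}

This note is concerned with the more general evolution equations
$$\partial_tu+q^w(x,D_x)u=0,\quad u|_{t=0}\in L^2(\rr^n),$$
where $q(x,\xi)$ is a complex-valued quadratic form on $\rr^{2n}$ with
$\re q\geq0$. The Weyl quantization $q^w=q^w(x,D_x)$ is obtained by substituting
$D_x=-i\nabla$ for $\xi$ and symmetrizing each product. For elliptic $q$, the
spectrum of $q^w$ was determined by Sj\"ostrand \cite{Sj}. Hitrik and
Pravda-Starov \cite{HPS} attached to $q$ a subspace $S\subset\rr^{2n}$, the
singular space, and extended this description to a class of non-elliptic symbols
containing all those with $S=\{0\}$. The operator (\ref{kfp}) is of this kind.

When $S=\{0\}$, Ottobre, Pavliotis and Pravda-Starov \cite{OPP} proved the
simplicity of the lowest eigenvalue and the exponential return to equilibrium.
They obtain the first from the elliptic case, by deforming the weight of an FBI
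transform. For the second they derive resolvent bounds from the subelliptic
estimates of \cite{PS} and integrate along a contour. The simplest earlier proof
that we know of is due to Aleman and Viola \cite{AV}, who also found the exact
order of decay. It starts from a factorization of $q$ and an FBI transform
adapted to that factorization. By unitarity and Egorov's theorem, $q^w$ becomes
a first order operator on a weighted space of entire functions. The weight is
shown to be strictly convex, and the semigroup is estimated as a composition
operator on that space. Recent accounts of this reduction are given in
\cite[Section~2]{Wh} and \cite[Section~2]{Ma}. In a special case the standard
Bargmann transform suffices \cite{AV2}.

Here we keep the factorization, with a short proof, and replace all the
subsequent steps by a Gaussian integral on $\rr^n$. The point is that only large
times matter. The normalized semigroup acts on a total family of Gaussian
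functions through an $n\times n$ matrix $E=e^{-tM}$ which tends to zero. For
small $E$, one can write down an integral kernel with the same action. At $E=0$
this kernel is a product of two decaying Gaussians, so by continuity it is square
integrable for small $E$, and it differs from that product by
$\mathcal{O}(\|E\|)$. This is the return to equilibrium. The spectral statements
are then consequences of it, rather than prerequisites.

\section{Statements of the main results}

We first fix the notation. The product $x\cdot y=\sum x_jy_j$, the symplectic
form $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$ and the polarized form
$q(\cdot\,;\cdot)$ of $q$ are complex bilinear. The Hamilton map $F$ of $q$ is
defined by
$$q(X;X')=\sigma(X,FX'),\quad\textrm{that is,}\quad
FX=\tfrac12\big(\nabla_\xi q(X),-\nabla_xq(X)\big).$$
It is skew-symmetric with respect to $\sigma$, and the real matrices $\re F$ and
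$\im F$ are the Hamilton maps of $\re q$ and $\im q$. The singular space is
$$S=\Big(\bigcap_{j\geq0}\Ker\big[\re F(\im F)^j\big]\Big)\cap\rr^{2n}.$$

The only result on quadratic operators that we quote is the one which defines the
semigroup \cite[pp.~425--426]{Ho}: if $\re q\geq0$, then $q^w$, with domain
$\{u\in L^2(\rr^n):q^wu\in L^2(\rr^n)\}$, is maximally accretive. Thus $-q^w$
generates a strongly continuous contraction semigroup on $L^2(\rr^n)$.

Let $r_\lambda$ be the algebraic multiplicity of an eigenvalue $\lambda$ of $F$,
and set
$$\mu_0=\sum_{\substack{\lambda\in\sigma(F)\\ \im\lambda>0}}-i\lambda r_\lambda,
\qquad
\tau_0=2\min_{\substack{\lambda\in\sigma(F)\\ \im\lambda>0}}\im\lambda,
\qquad Q=q^w-\mu_0.$$
When $S=\{0\}$, Lemma~\ref{l1} below shows that $F$ does have eigenvalues in the
upper half-plane. The three theorems which follow contain Theorems~2.1, 2.2
and~2.3 of \cite{OPP}.

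\begin{theorem}\label{th1}
Assume that $\re q\geq0$ and $S=\{0\}$. Then $\mu_0$ is an isolated eigenvalue of
$q^w$ of algebraic multiplicity one. Its eigenspace is spanned by
$u_0(x)=e^{-Ax\cdot x/2}$, where $A$ is a complex symmetric matrix with positive
definite real part. Moreover
$$\sigma(q^w)\setminus\{\mu_0\}\subset
\{\zeta\in\cc:\re\zeta\geq\re\mu_0+\tau_0\},$$
and $q^w$ has an eigenvalue on the line $\re\zeta=\re\mu_0+\tau_0$.
\end{theorem}

The gap $\tau_0$ is also the rate of convergence of the semigroup. Let $J$ be the
largest size of a Jordan block of $F$ belonging to an eigenvalue with
$\im\lambda=\tau_0/2$.

\begin{theorem}\label{th2}
Under the assumptions of Theorem~\ref{th1}, let $\Pi_0$ be the spectral
projection of $Q$ at zero. For every $0\leq\tau<\tau_0$ there is $C_\tau>0$ such
that
$$\|e^{-tQ}-\Pi_0\|_{\mathcal{L}(L^2)}\leq C_\tau e^{-\tau t},\quad t\geq0.$$
More precisely, there is $C>0$ such that, for all $t\geq0$,
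\begin{equation}\label{sharp}
C^{-1}(1+t)^{J-1}e^{-\tau_0t}\leq\|e^{-tQ}-\Pi_0\|_{\mathcal{L}(L^2)}
\leq C(1+t)^{J-1}e^{-\tau_0t}.
\end{equation}
\end{theorem}

The refinement (\ref{sharp}) is due to Aleman and Viola \cite[Theorem~1.4]{AV}.
Their paper also treats short and complex times, higher order expansions and
non-accretive operators, which we do not consider. The last statement concerns
the case where $Q$ and its adjoint share their ground state.

\begin{theorem}\label{th3}
Under the assumptions of Theorem~\ref{th1}, suppose that $\Ker Q^*=\Ker Q$. Then,
for $0\leq\tau<\tau_0$, $t\geq0$ and $u\in L^2(\rr^n)$,
$$\|e^{-tQ}u-c_uu_0\|_{L^2}\leq C_\tau e^{-\tau t}\|u\|_{L^2},\qquad
c_u=\|u_0\|_{L^2}^{-2}(u,u_0)_{L^2}.$$
\end{theorem}

In \cite{OPP} the operator $q^w$ is in addition assumed to preserve real-valued
functions. In that case $\mu_0$ and $A$ are real, as we check in
Section~\ref{s3}, and the hypothesis above reads
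$\Ker((q^w)^*-\mu_0)=\Ker(q^w-\mu_0)$, as it does there.

The ingredients of the proof have a history. Lemma~\ref{l1} is known: the
positivity of the invariant Lagrangian planes is \cite[Proposition~3.3]{Sj} in
the elliptic case and \cite[Proposition~2.1]{Vi} when $S=\{0\}$, and the
factorization is the supersymmetric form used in \cite{AV}. Lemma~\ref{l2} is a
version of the familiar action of second quantization on exponential vectors, and
is the counterpart on $\rr^n$ of the composition formula of \cite{AV}. The kernel
in Lemma~\ref{l3} is Kolmogorov's formula for an Ornstein-Uhlenbeck semigroup,
conjugated by $u_0$ and taken with complex matrices. Del Moral and Horton
\cite{DH} use this ground state transformation for real Feynman-Kac semigroups,
where it produces a Markov process. That $e^{-tq^w}$ has a Gaussian distribution
kernel is a theorem of H\"ormander \cite{Ho}, which we do not use. Our
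contribution is the observation that, for complex symbols, the large time kernel
can be justified and estimated by continuity at $E=0$, and that this alone proves
the three theorems. Section~\ref{proofs} contains the proofs. Section~\ref{appl},
on which they do not depend, gives two applications.

\section{Proof of the main results}\label{proofs}

Throughout this section $\re q\geq0$ and $S=\{0\}$.

\subsection{Proof of Theorem~\ref{th1}}
We begin with the linear algebra. This is the only place where the singular space
appears.

\begin{lemma}\label{l1}
There are complex $n\times n$ matrices $A$, $B$, $N$, with $A$ and $B$ symmetric
and $\re A$, $\re B$ positive definite, such that
\begin{equation}\label{fact}
q(x,\xi)=(\xi+iBx)\cdot N(\xi-iAx).
\end{equation}
Put $H=A+B$ and $M=HN$. Then $M^T$ is similar to the restriction of $-2iF$ to the
sum $V^+$ of the generalized eigenspaces of $F$ with $\im\lambda>0$.
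\end{lemma}

\begin{proof}
For $X=(x,\xi)\in\cc^{2n}$, let $X_t=e^{2itF}X$ and
$h(X)=i\sigma(\overline{X},X)=2\im(\overline{x}\cdot\xi)$. By the skew-symmetry
of $F$,
$$\frac{d}{dt}h(X_t)=-4\sigma\big(\overline{X_t},(\re F)X_t\big)
=-4\re q(\re X_t)-4\re q(\im X_t)\leq0.$$
Suppose that this derivative vanishes on an interval. A non-negative quadratic
form vanishes only on the kernel of its matrix, so $(\re F)X_t=0$ on that
interval, and hence $\dot X_t=-2(\im F)X_t$. Differentiating the first identity
repeatedly gives $\re F(\im F)^jX_t=0$ for all $j$. Thus $\re X_t$ and $\im X_t$
lie in $S$, and $X=0$. Therefore $h(X_t)$ is strictly decreasing whenever
$X\neq0$.

In particular $F$ has no real eigenvalue, since $h(X_t)$ would be constant for a
corresponding eigenvector. So $\cc^{2n}=V^+\oplus V^-$, where $V^-$ is the sum of
the generalized eigenspaces with $\im\lambda<0$. For $X\in V^\pm$ we have
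$X_t\to0$ as $t\to\pm\infty$. Since $h$ decreases strictly and $\sigma$ is
preserved by the flow, it follows that
$$\pm h>0\ \textrm{ on }V^\pm\setminus\{0\},\qquad
\sigma=0\ \textrm{ on }V^\pm\times V^\pm.$$
As $h(0,\xi)=0$, the map $(x,\xi)\mapsto x$ is injective on $V^+$ and on $V^-$.
Their dimensions add up to $2n$, so both are graphs:
$$V^+=\{(x,iAx):x\in\cc^n\},\qquad V^-=\{(x,-iBx):x\in\cc^n\}.$$
The vanishing of $\sigma$ means that $A$ and $B$ are symmetric. The sign of $h$
at real $x$ shows that $\re A$ and $\re B$ are positive definite.

Since $V^+\cap V^-=\{0\}$, the vectors $Y=\xi+iBx$ and $Z=\xi-iAx$ are linear
coordinates on $\cc^{2n}$. The form $q(X)=\sigma(X,FX)$ vanishes on the
$F$-invariant spaces $V^+=\{Z=0\}$ and $V^-=\{Y=0\}$, so $q=Y\cdot NZ$ for some
$N$. On $V^+$ we have $Y=iHx$, and the $x$-component of $-2iFX$ is
$-i\nabla_\xi q=-iN^TY=M^Tx$.
\end{proof}

The eigenvalues of $M$ are thus the numbers $-2i\lambda$ with $\im\lambda>0$.
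Hence $\mu_0=\frac12\tr M$, $\tau_0=\min\re\sigma(M)$ and, by the Jordan
decomposition,
\begin{equation}\label{jordan}
\|e^{-tM}\|\asymp(1+t)^{J-1}e^{-\tau_0t},\quad t\geq0.
\end{equation}
As $[Z_k^w,Y_j^w]=H_{jk}$, we have $(Y_jZ_k)^w=Y_j^wZ_k^w+\frac12H_{jk}$. So
(\ref{fact}) gives
$$Q=(-\nabla+Bx)\cdot N(\nabla+Ax).$$
We set $u_0(x)=e^{-Ax\cdot x/2}$ and $v_0(x)=e^{-Bx\cdot x/2}$. Then, for smooth
$f$,
\begin{equation}\label{ou}
Q(fu_0)=u_0\,(Hx-\nabla)\cdot N\nabla f.
\end{equation}
The symmetric matrix $H$ is invertible, because $\re H$ is positive definite. We
may therefore define the Schwartz functions
$$\phi_z(x)=u_0(x)\exp\big(z\cdot x-\tfrac12H^{-1}z\cdot z\big),\quad z\in\cc^n.$$

\begin{lemma}\label{l2}
The functions $\phi_z$ span a dense subspace of $L^2(\rr^n)$, and
$e^{-tQ}\phi_z=\phi_{e^{-tM}z}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
If $f\in L^2$ is orthogonal to $\phi_{i\xi}$ for all $\xi\in\rr^n$, then the
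integrable function $u_0\overline{f}$ has zero Fourier transform, so $f=0$. Next,
by (\ref{ou}),
$$Q\phi_z=\big((Hx-z)\cdot Nz\big)\phi_z=\big((x-H^{-1}z)\cdot Mz\big)\phi_z
=Mz\cdot\nabla_z\phi_z.$$
Hence $w(t)=\phi_{e^{-tM}z}$, which is a $C^1$ curve in $L^2$ with values in the
domain of $Q$, solves $w'+Qw=0$. It follows that $w(t)=e^{-tQ}w(0)$.
\end{proof}

We now construct an integral operator with the same action on the $\phi_z$. We
use the classical Gaussian integral \cite[Theorem~7.6.1]{Ho1}: if $G$ is
symmetric and $\re G$ is positive definite, then
$I(G)=\int_{\rr^n}e^{-Gy\cdot y/2}dy$ is non-zero and
\begin{equation}\label{gauss}
\frac{1}{I(G)}\int_{\rr^n}e^{-G(y-b)\cdot(y-b)/2}\,e^{z\cdot y}\,dy
=e^{z\cdot b+G^{-1}z\cdot z/2},\quad b,z\in\cc^n.
\end{equation}
The usual case is $b\in\rr^n$, $z\in i\rr^n$, and it implies the general one
because both sides are entire in $(b,z)$.

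\begin{lemma}\label{l3}
There are $\delta,C>0$ and Hilbert-Schmidt operators $\K_E$ on $L^2(\rr^n)$,
indexed by the complex $n\times n$ matrices $E$ with $\|E\|\leq\delta$, such that
$$\K_E\phi_z=\phi_{Ez},\qquad\|\K_E-\K_0\|_{\mathcal{L}(L^2)}\leq C\|E\|,\qquad
\K_0u=\frac{\int uv_0}{\int u_0v_0}\,u_0.$$
\end{lemma}

\begin{proof}
For $E$ near $0$, the symmetric matrix $G_E=(H^{-1}-E^TH^{-1}E)^{-1}$ is close to
$H$, so its real part is positive definite. Let $\K_E$ be the operator with
kernel
$$k_E(x,y)=\frac{1}{I(G_E)}\,\frac{u_0(x)}{u_0(y)}\,
e^{-G_E(y-E^Tx)\cdot(y-E^Tx)/2}=\frac{e^{-p_E(x,y)}}{I(G_E)}.$$
Here $p_E$ is a quadratic form on $\rr^{2n}$. Its coefficients and $1/I(G_E)$ are
smooth functions of $E$. Since $G_0=A+B$,
$$p_0(x,y)=\tfrac12Ax\cdot x+\tfrac12By\cdot y,\qquad I(G_0)=\int u_0v_0,$$
which is the formula for $\K_0$. The real part of $p_0$ is positive definite. So
there is $\delta>0$ such that $\re p_E\geq\delta(|x|^2+|y|^2)$ for
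$\|E\|\leq\delta$. Then $k_E\in L^2(\rr^{2n})$, and the mean value inequality on
the segment $[0,E]$ gives
$$|k_E(x,y)-k_0(x,y)|\leq C\|E\|\,(1+|x|^2+|y|^2)\,e^{-\delta(|x|^2+|y|^2)}.$$
This bounds $\K_E-\K_0$ by a constant times $\|E\|$, even in Hilbert-Schmidt
norm. Finally, (\ref{gauss}) with $G=G_E$ and $b=E^Tx$ gives
\[
\K_E\phi_z(x)=u_0(x)\exp\big(z\cdot E^Tx+\tfrac12(G_E^{-1}-H^{-1})z\cdot z\big)
=\phi_{Ez}(x).\qedhere
\]
\end{proof}

By Lemmas~\ref{l2} and~\ref{l3}, the bounded operators $e^{-tQ}$ and
$\K_{e^{-tM}}$ agree on a dense subspace as soon as $\|e^{-tM}\|\leq\delta$, so
they are equal for all large $t$. On bounded time intervals, $\|e^{-tQ}\|$ is
bounded above and $\|e^{-tM}\|$ is bounded away from zero. Consequently
\begin{equation}\label{main}
\|e^{-tQ}-\K_0\|_{\mathcal{L}(L^2)}\leq C\|e^{-tM}\|,\quad t\geq0.
\end{equation}
Since $\K_0\phi_z=\phi_0=u_0$, testing on the $\phi_z$ also gives
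\begin{equation}\label{comm}
\K_0^2=\K_0,\qquad\K_0e^{-tQ}=e^{-tQ}\K_0=\K_0.
\end{equation}

We can now read off the spectrum. By (\ref{comm}), the semigroup preserves the
decomposition $L^2=\cc u_0\oplus W$, where $W=\Ker\K_0$, and accordingly
$Q=0\oplus Q_W$. If $\re\zeta<\tau_0$, then (\ref{jordan}) and (\ref{main}) show
that $\int_0^\infty e^{t\zeta}e^{-tQ_W}dt$ converges absolutely, so it is a
bounded inverse of $Q_W-\zeta$. Hence $0$ is the only point of $\sigma(Q)$ in
this half-plane, and near it
$$(\zeta-Q)^{-1}=\zeta^{-1}\K_0+(\zeta-Q_W)^{-1}(1-\K_0),$$
where the last term is holomorphic. Thus the spectral projection is $\Pi_0=\K_0$,
whose range is $\cc u_0$. Lastly, by (\ref{ou}), the functions
$\ell_z(x)=(z\cdot x)u_0(x)$ satisfy
\begin{equation}\label{lin}
Q\ell_z=\ell_{Mz},\quad z\in\cc^n.
\end{equation}
So every eigenvalue of $M$ is an eigenvalue of $Q$, and one of them has real part
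$\tau_0$. Theorem~\ref{th1} is proved.

\subsection{Proof of Theorem~\ref{th2}}
Since $\Pi_0=\K_0$, the upper bounds follow from (\ref{main}) and (\ref{jordan}).
For the lower bound, note that $\Pi_0\ell_z=0$, because $\ell_zv_0$ is odd. With
(\ref{lin}), this gives $(e^{-tQ}-\Pi_0)\ell_z=\ell_{e^{-tM}z}$. As
$z\mapsto\|\ell_z\|_{L^2}$ is a norm on $\cc^n$, we obtain
$\|e^{-tQ}-\Pi_0\|_{\mathcal{L}(L^2)}\geq C^{-1}\|e^{-tM}\|$, and we conclude by
(\ref{jordan}).

\subsection{Proof of Theorem~\ref{th3}}\label{s3}
By (\ref{comm}), $(e^{-tQ}u,\overline{v_0})_{L^2}$ does not depend on $t$.
Differentiating at $t=0$, for $u$ in the domain of $Q$, we find that
$\overline{v_0}\in\Ker Q^*=\cc u_0$. Both Gaussians equal $1$ at the origin, so
$\overline{v_0}=u_0$. The formula for $\K_0$ becomes $\Pi_0u=c_uu_0$, and
Theorem~\ref{th2} gives the result.

It remains to check the remark made after the statement. If $q^w$ preserves
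real-valued functions, then $q^w\overline{u_0}=\overline{\mu_0}\,\overline{u_0}$.
By Theorem~\ref{th1}, $\mu_0$ is the only eigenvalue with real part $\re\mu_0$,
and it is simple. So $\overline{\mu_0}=\mu_0$ and $\overline{u_0}=u_0$, whence
$\overline{A}=A$.

\section{Some applications}\label{appl}

\subsection{The whole spectrum}
The description of the spectrum in \cite[Theorem~1.2.2]{HPS} is an input of the
proof in \cite{OPP}. For $S=\{0\}$ it follows from the results above.

\begin{proposition}
Assume that $\re q\geq0$ and $S=\{0\}$. The spectrum of $q^w$ consists of the
isolated eigenvalues of finite algebraic multiplicity
$$\sum_{\lambda\in\sigma(F),\ \im\lambda>0}(r_\lambda+2k_\lambda)(-i\lambda),
\quad k_\lambda\in\nn=\{0,1,2,\dots\}.$$
\end{proposition}

\begin{proof}
Let $\mathcal{P}$ be the space of polynomials. The space $\mathcal{P}u_0$ is
dense in $L^2$, since it contains the Taylor coefficients of the entire
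$L^2$-valued function $z\mapsto\phi_z$. Choose a basis $z_1,\dots,z_n$ of $\cc^n$
in which $M$ is upper triangular, with diagonal entries $\nu_1,\dots,\nu_n$. Order
the functions $u_0\prod_j(z_j\cdot x)^{k_j}$, $k\in\nn^n$, first by $\sum k_j$ and
then by $\sum jk_j$. By (\ref{ou}), $Q$ is triangular in this basis of
$\mathcal{P}u_0$, with diagonal entries $\sum k_j\nu_j$. These numbers are
therefore eigenvalues, and their generalized eigenvectors span $\mathcal{P}u_0$.

For large $t$, the operator $e^{-tQ}=\K_{e^{-tM}}$ is compact. The spectrum of the
generator of an eventually compact semigroup consists of isolated eigenvalues of
finite algebraic multiplicity \cite[Corollary~V.3.2]{EN}. The spectral projection
at an eigenvalue not of the form $\sum k_j\nu_j$ would vanish on the dense space
$\mathcal{P}u_0$, which is impossible. It remains to add $\mu_0$ and to recall
that the $\nu_j$ are the numbers $-2i\lambda$.
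\end{proof}

\subsection{The Kramers-Fokker-Planck operator}
The operator (\ref{kfp}) has the symbol
$q=\eta^2+\frac14v^2+i(v\xi-\kappa x\eta)$. On $S$, the condition $j=0$ gives
$v=\eta=0$ and the condition $j=1$ gives $x=\xi=0$, so $S=\{0\}$. The arguments
following Lemma~\ref{l1} apply to any factorization (\ref{fact}) in which $\re A$
and $\re B$ are positive definite and the eigenvalues of $M$ have positive real
parts. Here one can be written down directly.

For $\kappa>0$ we may take
$$A=B=\frac12\begin{pmatrix}\kappa&0\\0&1\end{pmatrix},\quad
N=\begin{pmatrix}0&-1\\1&1\end{pmatrix},\quad
M=\begin{pmatrix}0&-\kappa\\1&1\end{pmatrix}.$$
Then $\mu_0=\frac12$ and $\tau_0=\frac12\re(1-\sqrt{1-4\kappa})$, and $\Pi_0$ is
the orthogonal projection onto the Maxwellian $e^{-(\kappa x^2+v^2)/4}$. The
distance to equilibrium in (\ref{sharp}) is of order $e^{-\tau_0t}$, except at
$\kappa=\frac14$, where $M$ has a Jordan block and the order is $(1+t)e^{-t/2}$.

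For $\kappa<0$, set $s=\sqrt{1-4\kappa}>1$. We may take
$$A=\begin{pmatrix}-\kappa s/2&\kappa\\ \kappa&s/2\end{pmatrix},\quad
B=\begin{pmatrix}-\kappa s/2&-\kappa\\ -\kappa&s/2\end{pmatrix},\quad
N=\begin{pmatrix}0&-1/s\\1/s&1\end{pmatrix},\quad
M=\begin{pmatrix}0&\kappa\\1&s\end{pmatrix}.$$
The eigenvalues of $M$ are $\frac12(s\pm1)$, so $\mu_0=\frac s2$ and
$\tau_0=\frac12(s-1)$. Since $A\neq B$, the projection $\Pi_0$ is not orthogonal.
In both cases the values of $\mu_0$, $\tau_0$ and $u_0$ agree with those found in
\cite[Section~4.1]{OPP}.

\end{document}
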